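# A sharp form of Uglov's Yangian decomposition for highest weight modules of $\widehat{\mathfrak{gl}}_N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uglov decomposed the vacuum module of $\widehat{\mathfrak{gl}}_N$ at positive integer level into irreducible modules of the Yangian $Y(\mathfrak{gl}_N)$. We determine all irreducible highest weight modules, at every non-critical complex level, that admit such a decomposition. They are exactly those with dominant, not necessarily integral, highest weight, and for these we give the decomposition explicitly. For every other weight, one specific central element of the Yangian has a Jordan block.

## 1. Results

### 1.1 Setting

Fix $N\ge2$ and $k\in\mathbb C$ with $\kappa:=k+N\ne0$. Let $\hat{\mathfrak g}$ have generators $E_{ij}[m]$ ($1\le i,j\le N$, $m\in\mathbb Z$) and relations
$$[E_{ij}[m],E_{pq}[n]]=\delta_{jp}E_{iq}[m+n]-\delta_{iq}E_{pj}[m+n]+m\delta_{m+n,0}(k\delta_{iq}\delta_{jp}+\delta_{ij}\delta_{pq}).$$
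This is $\widehat{\mathfrak{sl}}_N$ at level $k$ together with a Heisenberg algebra of nonzero level. For $k\neq0$, rescaling the Heisenberg generators gives the usual $\widehat{\mathfrak{gl}}_N$.

For $\lambda\in\mathbb C^N$, let $M(\lambda)$ be the Verma module on whose highest vector $E_{ii}[0]$ acts by $\lambda_i$. Let $L(\lambda)$ be its irreducible quotient. Each is the tensor product of the Heisenberg Fock space with the corresponding $\widehat{\mathfrak{sl}}_N$-module. Weights always include the degree, so weight spaces are finite-dimensional.

Extend $\lambda$ by $\lambda_{i+N}=\lambda_i-k$, and put $\ell_i=\lambda_i-i+1$. Thus $\ell_{i+N}=\ell_i-\kappa$. For complex numbers, $x\le y$ means $y-x\in\mathbb Z_{\ge0}$, and $x<y$ means $y-x\in\mathbb Z_{>0}$.

Call $\lambda$ **dominant** if there are no integers $i<j$ with $\ell_i\le\ell_j$. This forces $\kappa\notin\mathbb Q_{\le0}$. Integrable weights and Kac–Wakimoto admissible weights are dominant.

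Define $E_{ij}$ for all $i,j\in\mathbb Z$ by
$$E_{i+aN,\,j+bN}=E_{ij}[b-a]-ka\,\delta_{ij}\delta_{ab}\qquad(1\le i,j\le N).$$
The Yangian $Y(\mathfrak{gl}_N)$ is generated by the coefficients of a matrix $T(u)=1+T^{(1)}u^{-1}+\cdots$ subject to
$$(u-v-\sigma)T_1(u)T_2(v)=T_2(v)T_1(u)(u-v-\sigma),$$
where $\sigma$ is the flip.

**Theorem 1.** *Let $M$ be a $\hat{\mathfrak g}$-module in which each vector is killed by all $E_{ij}[n]$ with $n\gg0$. Let $\mathcal E=(E_{ij})_{i,j\le N}$, and let $G(u)$ be the block of $(u+\mathcal E)^{-1}$ with indices $1,\dots,N$. Then $T(u)=u^{-1}G(u)^{-1}$ defines an action of $Y(\mathfrak{gl}_N)$ on $M$.*

### 1.2 The main theorem

A Yangian module is *tame* if the Gelfand–Tsetlin subalgebra, generated by the upper left quantum minors, acts diagonalizably. Let $H$ be the coefficient of $u^{-3}$ in $\log\operatorname{qdet}T(u)$. It is central.

Let $j^{(1)}$ be the largest $j'<j$ with $\ell_{j'}-\ell_j\in\mathbb Z$. Let $j^{(m)}$ be the $m$-th iterate, with $j^{(0)}=j$. A term whose index does not exist is read as $+\infty$.

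Let $\mathcal M(\lambda)$ be the set of sequences $\mu=(\mu_j)_{j\le N}$ with $\mu_j\in\ell_j+\mathbb Z$ and $\mu_j=\ell_j$ for $j\ll0$, such that, putting $\nu_j=\mu_{j+N}+\kappa$ for $j\le0$,
$$\mu_j<\mu_{j^{(1)}},\quad \mu_j\le\nu_{j^{(N)}}-N\quad(j\le N),\qquad \nu_j\le\mu_j\quad(j\le0).\tag{1}$$
For $0\le i\le N$ and $j\le i$, put
$$x_{ij}(\mu)=\min(\mu_j,\ \nu_{j^{(i)}}-i).\tag{2}$$
Let $W_\mu$ be the irreducible Yangian module with a vector that is killed by $T_{ij}(u)$ for $i<j$, and on which $(u-i+1)T_{ii}(u-i+1)$ acts by the finite product
$$(u+x_{ii}(\mu))\prod_{j<i}\frac{u+x_{ij}(\mu)}{u+x_{i-1,j}(\mu)}.$$

**Theorem 2.** *For every $N\ge2$, $k\ne-N$ and $\lambda\in\mathbb C^N$, the following are equivalent.*

* (a) *$\lambda$ is dominant.*
* (b) *$L(\lambda)$ is a direct sum of irreducible $Y(\mathfrak{gl}_N)$-modules.*
* (c) *$L(\lambda)$ is tame.*
* (d) *$H$ is diagonalizable on $L(\lambda)$.*

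*When they hold,*
$$L(\lambda)\cong\bigoplus_{\mu\in\mathcal M(\lambda)}W_\mu .$$
*The summand $W_\mu$ has degree $\sum_{j\le N}(\ell_j-\mu_j)$, and different summands have different central characters.*

For example, the irreducible vacuum module of non-critical level $k$ is completely reducible exactly when $k\notin\mathbb Q$, or $k+N=p/q$ with coprime integers $p\ge N$, $q\ge1$.

### 1.3 Uglov's action

Let $\Lambda$ be a dominant integral $\widehat{\mathfrak{sl}}_N$-weight of level $k\ge2$. Uglov [U] defined a Yangian action on $S_-\otimes V(\Lambda)$, where $S_-$ is the Fock space, using semi-infinite wedges. We take it with the normalization of [U, §3.2.2]. Let $(l_1,\dots,l_N)\in\mathbb Z^N$ be the $\mathfrak{gl}_N$-weight of the highest vector in his realization. Put $w^0_a=-l_a$ for $1\le a\le N$, and $w^0_{a+N}=w^0_a+k$.

Consider integer sequences $w=(w_a)_{a\ge1}$ with
$$w_a\le w_{a+1},\qquad w_a+k\le w_{a+N},\qquad w_a=w_a^0\ \text{ for }a\gg0.\tag{3}$$
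Such a sequence is a semi-infinite skew diagram with columns of height at most $N$. Its $a$-th row, counted upwards, occupies the columns $w_a<y\le w_a+k$. The square in row $a$ and column $y$ has content $y+a-1$.

**Theorem 3.** *Under Uglov's action, $S_-\otimes V(\Lambda)$ is a direct sum of irreducible modules, one for each sequence (3). In the conventions of [U], the summand labelled by $w$ has Drinfeld polynomials*
$$P_m(u)=\prod_c(u-m-c+1)\qquad(1\le m<N),$$
*where $c$ runs over the contents of the bottom squares of the columns of height $m$. The quantum determinant acts on it by*
$$f_\Lambda(u)\,\frac{\Omega_w(u)}{\Omega_w(u-k)},\qquad \Omega_w(u)=\prod_{a\ge1}\frac{u+1-a-w_a}{u+1-a-w^0_a},\tag{4}$$
*where $f_\Lambda(u)$ is its eigenvalue on the highest vector.*

For $\Lambda=k\Lambda_0$ this is [U, Theorem 1.2], with $h_a=w_{a+1}-w_a$.

### 1.4 What was known and what is new

Uglov obtained the decomposition at level one [U1] and for $\Lambda=k\Lambda_0$ [U]. Hu, Li, Ye and Zhou [HLYZ, Theorem F] obtained it for $\Lambda=k\Lambda_r$, for an action coming from a matrix model.

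Feigin, Finkelberg, Neguț and Rybnikov [FFNR] introduced affine Gelfand–Tsetlin bases for generic Verma modules and integrable modules. See [FJM] for the quantum toroidal setting. The strongest previous result I know is due to Bershtein, Mukhin, Rybnikov and Trufanov [BMRT], whose standing assumption is $N>2$. For dominant $\lambda$, they prove that the Cartan subalgebra of the affine Yangian acts on $L(\lambda)$ with simple spectrum, indexed by "permitted" patterns. This gives (a)$\Rightarrow$(c). They suggest on geometric grounds that such bases exist precisely for dominant weights, and defer the details.

The new results are these.

1. **The converse (d)$\Rightarrow$(a).** It shows that dominance is necessary for a Gelfand–Tsetlin eigenbasis. It is stronger than that, since it also excludes decompositions into non-tame irreducible modules and requires only one operator to be diagonalizable.
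2. **The irreducible $Y(\mathfrak{gl}_N)$-decomposition for all dominant weights**, including fractional and irrational levels.
3. **Theorem 3**, which treats Uglov's own action, centre included, on all the modules on which he defined it.

Theorem 1 is mainly a tool. Its quadratic term is that of Guay's evaluation map [Ko]. Ueda [Ue] wrote down the same series, up to normalization, and verified a subset of the RTT relations. The resolvent form follows the ideas of Olshanski's centralizer construction [Mo] and of Nazarov and Sklyanin [NS]. Propositions 5 and 7 are versions of results of [FFNR] and [BMRT]. I prove them here to cover $N=2$ and to avoid a translation of conventions.

## 2. Proof of Theorem 1

We prove the theorem for every window of $N$ consecutive indices. The defining relations give $E_{i+N,j+N}=E_{ij}-k\delta_{ij}$ and
$$[E_{ij},E_{pq}]=\sum_{n\in\mathbb Z}\big(\delta_{j,p+nN}E_{i,q+nN}-\delta_{i,q+nN}E_{p+nN,j}\big)+\sum_{m\in\mathbb Z}m\,\delta_{j,i+mN}\delta_{p,q+mN}.\tag{5}$$

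Fix $r\in\mathbb Z$. Let $U$ have basis $\epsilon_i$ ($i\le r$), and let $V$ be the span of the $\epsilon_i$ with $r-N<i\le r$. Write $U=V[z]$, where $z\epsilon_i=\epsilon_{i-N}$. Define $\mathcal E$ on $U\otimes M$ by the finite sum $\mathcal E(\epsilon_j\otimes v)=\sum_{i\le r}\epsilon_i\otimes E_{ij}v$.

On $U\otimes U$, define
$$Q_n(\epsilon_j\otimes\epsilon_q)=\epsilon_{q+nN}\otimes\epsilon_{j-nN},\qquad C(\epsilon_j\otimes\epsilon_q)=\sum_m m\,\epsilon_{j-mN}\otimes\epsilon_{q+mN},$$
dropping terms with an index above $r$. Put $Q_+=\sum_{n>0}Q_n$ and $Q_-=\sum_{n\le0}Q_n$.

For $n\le0$, the $n$-th term of the first sum in (5) is the $((i,p),(j,q))$ entry of $[\mathcal E_1,Q_n]$. For $n>0$, it is that entry of $[Q_n,\mathcal E_2]$, because the two constants $kn$ produced by shifting indices cancel. Hence
$$[\mathcal E_1,\mathcal E_2]=[\mathcal E_1,Q_-]+[Q_+,\mathcal E_2]+C.$$

In total $z$-degree $d$, use the monomials $z_1^az_2^{d-a}$, $0\le a\le d$. The $(a',a)$ block of $Q_+$ is the flip of $V\otimes V$ if $a'+a<d$, and zero otherwise. Every block of $Q_++Q_-$ is the flip. So $[Q_+,Q_-]$ has blocks $(d-a')-(d-a)=a-a'$, while $C$ has blocks $a'-a$. Therefore
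$$[\mathcal E_1-Q_+,\ \mathcal E_2-Q_-]=0.$$

Put $y=\mathcal E_1-Q_+$ and $y'=\sigma y\sigma=\mathcal E_2-Q_-+\sigma$, where $\sigma=Q_0$. The last identity says $[y,y']=[y,\sigma]$. Expanding both sides shows that this is equivalent to
$$(u-v-\sigma)(u+y)(v+y')=(v+y')(u+y)(u-v-\sigma).\tag{6}$$

The operator $Q_+$ kills $U\otimes V$ and has image in $U\otimes zU$. Thus $y$ preserves both $U\otimes V\otimes M$ and $U\otimes zU\otimes M$, and equals $\mathcal E_1$ on the first. The symmetric statement holds for $y'$. So the compression of $(u+y)^{-1}(v+y')^{-1}$ to $V\otimes V\otimes M$ is $G_1(u)G_2(v)$, and similarly for the opposite order. From (6) we obtain
$$G_1(u)G_2(v)(u-v-\sigma)=(u-v-\sigma)G_2(v)G_1(u),$$
which is the RTT relation for $G^{-1}$. $\square$

The matrix $uT(u)$ is the Schur complement of $u+\mathcal E$ on $V$. For $r=N$ this gives
$$T^{(1)}_{ij}=E_{ij}[0],\qquad T^{(2)}_{ij}=-\sum_{n>0}\sum_{p=1}^NE_{ip}[-n]E_{pj}[n].\tag{7}$$

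## 3. Gelfand–Tsetlin weights

### 3.1 Gauss generators

In each window, factor $uT(u)$ as lower unitriangular times diagonal times upper unitriangular. Denote the diagonal entries by $D_i(u)$. Denote the $(i,i+1)$ and $(i+1,i)$ entries of the unitriangular factors by $e_i(u)=\sum_{m\ge1} e_i^{(m)}u^{-m}$ and $f_i(u)=\sum_{m\ge1} f_i^{(m)}u^{-m}$. By transitivity of Schur complements, these series do not depend on the window. We have $e_i^{(1)}=E_{i,i+1}$, $f_i^{(1)}=E_{i+1,i}$ and $D_{i+N}(u)=D_i(u-k)$.

Put $a_i(u)=D_i(u-i+1)$. Then $a_{i+N}(u)=a_i(u-\kappa)$, and $a_i(u)$ acts on the highest vector of $M(\lambda)$ by $u+\ell_i$.

We use the standard relations among Gauss generators [BK, Theorems 5.2 and 8.6] in the following form. The $a_i$ commute, their coefficients generate the Gelfand–Tsetlin subalgebra, and
$$\operatorname{qdet}T(u)=\prod_{i=1}^N\frac{a_i(u)}{u-i+1}.$$
The series $a_j$ commutes with $e_i$ and $f_i$ unless $j\equiv i,i+1\pmod N$. Define $\xi f_i^{(m)}=-f_i^{(m+1)}-(i-1)f_i^{(m)}$, and define $\xi e_i^{(m)}$ in the same way. For $f$ in the span of the $f_i^{(m)}$,
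$$a_i(u)fa_i(u)^{-1}=\frac{u+\xi-1}{u+\xi}f,\qquad a_{i+1}(u)fa_{i+1}(u)^{-1}=\frac{u+\xi}{u+\xi-1}f.\tag{8}$$
For the $e_i^{(m)}$ the two fractions are inverted. Finally,
$$\frac{a_{i+1}(u+1)}{a_i(u)}=1-\big[(u+\xi)^{-1}e_i^{(1)},\,f_i^{(1)}\big].\tag{9}$$

### 3.2 Eigenvalues

Write the abelian group $\mathcal C=(\mathbb Z\times\mathbb C)/\mathbb Z(N,-\kappa)$ multiplicatively. The *colour* of $[i,y]\in\mathcal C$ is $i\bmod N$. Put
$$s=[1,0],\qquad t=[0,-1],\qquad\partial=-(1-s)(1-t)\in\mathbb Z[\mathcal C].$$
Since $\kappa\ne0$, both $s$ and $t$ have infinite order. So multiplication by $\partial$ is injective.

An element $\psi=\sum_b\psi(b)\,b$ of $\mathbb Z[\mathcal C]$ encodes the eigenvalues $a_i(u)=\prod_y(u+y)^{\psi([i,y])}$. Let $M_\psi$ be the corresponding generalized eigenspace. For $b=[i,y]$, put
$$p_b(\psi)=\psi(b)-\psi(stb).$$
This is the order of the pole of the eigenvalue of (9) at $u=-y$. Note that $p_b(\partial b)=0$.

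**Lemma 4.** *Let $M$ be a subquotient of a Verma module.*

1. *Each coefficient of $f_i(u)$ is a sum of components indexed by the elements $b$ of colour $i$. The $b$-component changes generalized eigenvalues by $\partial b$. The same holds for $e_i(u)$, with $-\partial b$. Write $f_b,e_b$ for the components of $f_i^{(1)},e_i^{(1)}$.*
2. *If $M_\psi\ne0$ and $p_b(\psi)>0$, then $e_b$ and $f_b$ do not both vanish on $M_\psi$.*
3. *If $H$ is diagonalizable on $M$ and $M_\psi\neq0$, then $p_b(\psi)\le1$ for every $b$ of colour $0$.*

*Proof.* Take logarithms in (8) and compare coefficients of $u^{-1}$ and $u^{-2}$. This gives an element $\eta$ of the Gelfand–Tsetlin subalgebra with $\operatorname{ad}\eta=\xi$ on the $f_i^{(m)}$ and $\operatorname{ad}\eta=-\xi$ on the $e_i^{(m)}$. On each weight space, split these operators into generalized eigenvectors of $\xi$. By (8), the component with eigenvalue $y$ has the property in (1) for $b=[i,y]$.

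By (9), the principal part at $u=-y$ of $a_{i+1}(u+1)/a_i(u)$ on $M_\psi$ is $-[(u+\xi)^{-1}e_b,f_b]$. If $e_b$ vanishes on $M_\psi$, so does every $\xi^me_b$. This proves (2).

For (3), take $i=N$ and use $a_1(u)=a_{N+1}(u+\kappa)$. Conjugation by $\operatorname{qdet}T(u)$ acts on the $e_N^{(m)}$ by
$$\frac{(u+\xi)(u+\kappa+\xi-1)}{(u+\xi-1)(u+\kappa+\xi)}.$$
The coefficient of $u^{-3}$ in the logarithm gives $\operatorname{ad}H=-\kappa(2\xi+\kappa-1)$ on these elements. If $H$ is diagonalizable, then so is $\xi$ on their images in $\operatorname{End}M$, weight space by weight space. The operator (9) then has only simple poles, and so do its eigenvalues. $\square$

### 3.3 Verma modules

A *configuration* is a sum $c=c_1+\dots+c_N$ of $N$ points of $\mathcal C$. Let $Y=(Y_1,\dots,Y_N)$ be a tuple of Young diagrams in $\mathbb Z_{\ge0}^2$. Give the box $(\alpha,\beta)$ of $Y_j$ the *label* $s^\alpha t^\beta c_j$. Columns have fixed $\alpha$ and rows have fixed $\beta$. Let $n(Y)\in\mathbb Z[\mathcal C]$ be the sum of all labels, let $\mathcal N(c)$ be the set of all $n(Y)$, and put $\psi(Y)=c+\partial n(Y)$.

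If $A(b)$ and $R(b)$ count the addable and removable boxes with label $b$, then telescoping gives
$$\psi(Y)=\sum_bA(b)\,b-\sum_bR(b)\,stb,\qquad\text{hence}\qquad p_b(\psi(Y))\le A(b)+R(b).\tag{10}$$
The configuration of $\lambda$ is given by $c_j=[j,\ell_j]$. Let $\alpha_i$ ($i\in\mathbb Z/N$) be the simple roots.

**Proposition 5.** *The generalized eigenvalues on $M(\lambda)$, with multiplicity, are the $\psi(Y)$. The weight of $\psi(Y)$ is obtained from the highest weight by subtracting $\alpha_i$ for each box of colour $i$.*

*Proof.* In a PBW basis, the coefficients of the $a_i(u)$ have matrix entries polynomial in $(\lambda,k)$. The assertion is an identity for the characteristic polynomials of their linear combinations on each weight space. So we may assume that $1,\kappa,\lambda_1,\dots,\lambda_N$ are linearly independent over $\mathbb Q$. Then all labels are distinct, and $M(\lambda)$ is irreducible [KK].

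Suppose $v$ is killed by all $e_i(u)$. It is $\widehat{\mathfrak{sl}}_N$-singular, so it lies in the Fock space generated by the highest vector. It is also killed by $uT_{12}(u)=D_1(u)e_1(u)$. With $B[n]=\sum_iE_{ii}[n]$, formula (7) gives $\sum_{n>0}E_{12}[-n]B[n]v=0$. Hence all $B[n]v$ with $n>0$ vanish, and $v$ is a multiple of the highest vector. By Lemma 4(1) and induction on the weight, every generalized eigenvalue therefore has the form $c+\partial n$, where $n$ has nonnegative coefficients.

Suppose $\psi(Y)$ occurs, and let $b$ label an addable box. Each diagonal contains at most one addable or removable box, so $p_b(\psi(Y))=1$. The element $n(Y)-b$ has a negative coefficient, so $\psi(Y)-\partial b$ does not occur. By Lemma 4(2), $\psi(Y)+\partial b$ occurs. Thus all $\psi(Y)$ occur, in the stated weights.

Finally, match a row of length $m$ in $Y_j$ with the lowering operator $E_{j+m,j}$. This is a weight-preserving bijection between tuples $Y$ and PBW monomials, so the $\psi(Y)$ exhaust the spectrum. $\square$

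Put $\chi(M)=\sum_\psi\dim M_\psi\,e^\psi$. Our operators preserve $\hat{\mathfrak g}$-submodules, so $\chi$ is additive. Inverting the composition multiplicities of Verma modules gives
$$\chi(L(\lambda))=\sum_{\lambda'}z_{\lambda'}\,\chi(M(\lambda')),\tag{11}$$
with the same integers $z_{\lambda'}$ as for ordinary characters. Degree shifts are understood. Each $\lambda'$ here is joined to $\lambda$ by a chain of composition factors. By Proposition 5 and the injectivity of $\partial$, a given $\psi$ therefore has the same weight in all terms of (11).

Let $S=\{n: L(\lambda)_{c+\partial n}\ne0\}$. Then $0\in S\subset\mathcal N(c)$. The next lemma is in the spirit of the $\mathfrak{sl}_2$-reduction of $q$-characters in [FM]. It holds for every $\lambda$.

**Lemma 6.** *Let $n\in S$, $b\in\mathcal C$ and $p=p_b(c+\partial n)>0$. Then the set $\{m\in\mathbb Z:n+mb\in S\}$ has diameter at least $p$.*

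*Proof.* Put $\psi=c+\partial n$ and $\phi_M(q)=\sum_m\dim M_{\psi+m\partial b}\,q^m$.

First let $M$ be any Verma module. A box is either a corner $(0,0)$ or has a predecessor in its row or column. So $n(Y)(b)\le N+n(Y)(s^{-1}b)+n(Y)(t^{-1}b)$, and $\phi_M$ is a Laurent polynomial. Group together the tuples $Y$ that differ only in boxes labelled $b$. No two such boxes are adjacent, so they can be added or removed independently. Each group thus contributes a power of $q$ times $(1+q)^{A(b)+R(b)}$. Since $p_b(\psi+m\partial b)=p$, inequality (10) shows that $(1+q)^p$ divides $\phi_M$.

Now use (11), and let $i$ be the colour of $b$. The highest weight of a contributing Verma module differs from that of $L(\lambda)$ by $\sum m_j\alpha_j$, with $m_j\ge0$ bounded for $j\ne i$. Equality of Casimir eigenvalues then bounds $m_i$. So only finitely many terms contribute, and $(1+q)^p$ divides the nonzero Laurent polynomial $\phi_{L(\lambda)}$. $\square$

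## 4. Dominant weights

Encode $Y$ by the *pattern* $x=(x_{ij})_{j\le i}$ in which $\ell_j-x_{j+\alpha,j}$ is the length of column $\alpha$ of $Y_{j\bmod N}$. Patterns are exactly the arrays with
$$x_{ij}\le x_{i+1,j},\qquad x_{ij}=\ell_j\ \ (i-j\gg0),\qquad x_{i+N,j+N}=x_{ij}-\kappa.$$
Adding a box labelled $[i,y]$ lowers an entry $y$ of row $i$, and its translates, by one. Let $m_i(y)$ be the multiplicity of $y$ in row $i$. Then
$$\psi([i,y])=m_i(y)-m_{i-1}(y),\qquad m_i(y)=\#\{j\le i:\ell_j=y\}-n([i,y])+n([i,y+1]).\tag{12}$$

Following [BMRT], call $x$ *permitted* if $x_{i+1,j'}<x_{ij}$ whenever $j<j'\le i+1$ and $\ell_j-\ell_{j'}\in\mathbb Z$. It suffices to require this for $j=j'^{(1)}$. In a permitted pattern, the entries of a row in a given class modulo $\mathbb Z$ decrease strictly. By (12), a permitted pattern is therefore determined by its $\psi$.

For the rest of this section, $\lambda$ is dominant.

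**Proposition 7.** *$L(\lambda)$ has a basis $v_x$, indexed by permitted patterns, consisting of eigenvectors with the distinct eigenvalues $\psi(x)$.*

*Proof.* Let $\mathcal W$ be the integral Weyl group. It is generated by the $N$-periodic transpositions $(j\,j')$ of $\mathbb Z$ with $j\not\equiv j'\pmod N$ and $\ell_j-\ell_{j'}\in\mathbb Z$. The Kac–Wakimoto formula ([KW], and [KT, Theorem 1.1] for all non-critical levels) says that the character of $L(\lambda)$ is the alternating sum, over $\omega\in\mathcal W$, of the Verma characters with parameters $(\ell_{\omega(j)})_j$. By (11), $\chi(L(\lambda))$ is a signed sum over pairs $(\omega,x)$, where $x$ is a pattern for these parameters. We cancel terms by the tail-swapping argument for lattice paths on a cylinder, as in [GK].

For $j\in\mathbb Z$, draw the path with vertices $(i,y)$, where $i\ge j$ and $x_{i-1,j}\le y\le x_{ij}$, reading $x_{j-1,j}=-\infty$. Its steps are $(0,1)$ and $(1,0)$. Path $j+N$ is the translate of path $j$ by $(N,-\kappa)$, so we get $N$ paths in $\mathcal C$. None visits a point twice, because $\kappa\notin\mathbb Q_{\le0}$.

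Fix a well-ordering of the countably many possible vertices in $\mathcal C$. If some paths meet, take the first vertex lying on at least two of them. Exchange the tails of the two paths through it with the smallest indices in $\{1,\dots,N\}$. This is an involution. It multiplies $\omega$ by a transposition and preserves every $m_i(y)$, hence $\psi$. These terms therefore cancel.

Suppose the paths are disjoint, and let $j<j'$ with $\ell_j-\ell_{j'}\in\mathbb Z$. Path $j'$ starts below path $j$, so it stays below. This says $x_{i+1,j'}<x_{ij}$ for all $i\ge j'-1$. For large $i$ we get $\ell_{\omega(j')}<\ell_{\omega(j)}$, so $\omega(j)<\omega(j')$ by dominance. Thus $\omega$ preserves the positive integral roots, and $\omega=1$. The remaining terms are exactly the permitted patterns. $\square$

**Lemma 8.** *Let $x,x'$ be permitted, with $x'$ obtained by lowering $x_{ij}=y$ and its translates by one. Put $b=[i,y]$. Then $f_bv_x\in\mathbb C^\times v_{x'}$ and $e_bv_{x'}\in\mathbb C^\times v_x$.*

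*Proof.* For $x$ we have $m_i(y)=1$ and $m_i(y-1)=0$. Rows $i\pm1$ are the same in both patterns. Consider their entries in the class of $y$.

* In row $i-1$, those with index less than $j$ exceed $y$, and the others are at most $y-1$.
* In row $i+1$, those with index at most $j$ are at least $y$, and the others are less than $y-1$.

So $m_{i-1}(y)=m_{i+1}(y-1)=0$, and $p_b=1$ for both patterns. By (12), neither $\psi(x)-\partial b$ nor $\psi(x')+\partial b$ occurs, since row $i$ would have a negative multiplicity. Apply Lemma 4(2). $\square$

**Proof of the decomposition in Theorem 2.** Let $x$ be permitted with $N$-th row $\mu$. Its $0$-th row is $\nu$. The defining inequalities give
$$x_{ij}\le\mu_j,\qquad x_{ij}\le x_{i-1,j^{(1)}}-1\le\dots\le\nu_{j^{(i)}}-i\qquad(0\le i\le N).$$
Hence $\mu$ satisfies (1), and $x_{ij}\le x_{ij}(\mu)$.

Conversely, let $\mu$ satisfy (1). The last two conditions in (1) say that rows $N$ and $0$ of (2) are $\mu$ and $\nu$. The first condition gives $x_{ij}(\mu)\le x_{i+1,j}(\mu)$ and $x_{i+1,j}(\mu)<x_{i,j^{(1)}}(\mu)$. So (2) extends periodically to a permitted pattern $x(\mu)$, the largest one with $N$-th row $\mu$.

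Let $L_\mu$ be the span of the $v_x$ with $N$-th row $\mu$. By (12), $a_1(u)\cdots a_N(u)$ acts on it by
$$\frac{\Theta(u)}{\Theta(u+\kappa)}\prod_{j=1}^N(u+\ell_j),\qquad \Theta(u)=\prod_{j\le N}\frac{u+\mu_j}{u+\ell_j}.$$
A $\kappa$-periodic rational function is constant, so this eigenvalue determines $\Theta$, and hence $\mu$. Thus the $L_\mu$ are the eigenspaces of the centre, and are Yangian submodules. The degree of $L_\mu$ is the number of boxes of colour $0$, which is $\sum_j(\ell_j-\mu_j)$.

Suppose $x\ne x(\mu)$ has $N$-th row $\mu$. Among the entries with $0<i<N$ and $x_{ij}<x_{ij}(\mu)$, choose one with $j$ minimal and then $i$ maximal. The entries that bound it from above agree with those of $x(\mu)$, so raising it by one gives a permitted pattern. Repeating this joins $x$ to $x(\mu)$ by the moves of Lemma 8 with $0<i<N$.

A Yangian submodule of $L_\mu$ is spanned by some of the $v_x$, because their eigenvalues are distinct. By Lemma 8 it is therefore $0$ or $L_\mu$. The vector $v_{x(\mu)}$ has the highest weight in $L_\mu$, so $uT_{ii}(u)$ acts on it as $D_i(u)$. By (12), $L_\mu\cong W_\mu$. $\square$

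This proves that (a) implies (b) and (c). Clearly (c) implies (d). Also (b) implies (d), since $H$ is central and locally finite, hence scalar on each irreducible summand.

## 5. Non-dominant weights

To prove (d)$\Rightarrow$(a), it suffices by Lemma 4(3) to prove the following.

**Proposition 9.** *If $\lambda$ is not dominant, there are $n\in S$ and $b$ of colour $0$ with $p_b(c+\partial n)\ge2$.*

The set $S$ is not known explicitly, and the double pole must have colour $0$. We use Lemma 6 to construct elements of $S$ that simulate moving the points of the configuration.

Let $c$ be any configuration. Call a step $n\to n+pb$ *forced* if
$$p=p_b(c+\partial n)>0\qquad\text{and}\qquad\{m\in\mathbb Z:n+mb\in\mathcal N(c)\}\subset[0,p].$$
For the configuration of $\lambda$, Lemma 6 shows that forced steps starting in $S$ stay in $S$. Call $c$ *bad* if a chain of forced steps leads from $0$ to some $n$ with $p_b(c+\partial n)\ge2$ for some $b$ of colour $0$.

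A *line* is a coset of $\langle t\rangle$ in $\mathcal C$. Suppose a line $\Gamma$ contains $g\ge1$ points of $c$, counted with multiplicity. Write them as $t^{\beta_1}\gamma,\dots,t^{\beta_g}\gamma$ with $0=\beta_1\le\dots\le\beta_g$. Call $\Gamma$ *movable* if $c$ has no point $st^\beta\gamma$ with $\beta\ge1$. This holds in particular if $s\Gamma$ contains no point of $c$. To *move* $\Gamma$ is to multiply its $g$ points by $s$.

**Lemma 10.** *Let $\Gamma$ be movable, and let $c'$ be the result of moving it.*

1. *If $\Gamma$ has colour $0$ and $g\ge2$, then $c$ is bad.*
2. *If $c'$ is bad, then $c$ is bad.*

*Proof.* For $h\ge0$, put $n_h=\sum_{a=1}^g\sum_{\beta_a\le\beta<h}t^\beta\gamma$. Then
$$c+\partial n_h=c+(1-s)\sum_{a:\,\beta_a<h}(t^h-t^{\beta_a})\gamma.\tag{13}$$
Take $b=t^h\gamma$. Movability gives $p:=p_b(c+\partial n_h)=\#\{a:\beta_a\le h\}$, so $n_{h+1}=n_h+pb$.

If $n(Y)=n_h+mb$, all labels lie on $\Gamma$. Since $N\ge2$, each nonempty diagram is then a single column with its corner on $\Gamma$. At most $p$ of these columns contain $b$, each at most once, so $0\le m\le p$. Hence every step $n_h\to n_{h+1}$ is forced. Taking $h=\beta_g$ proves (1).

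For (2), take a chain of forced steps showing that $c'$ is bad. Let $B$ be the finite set of labels it uses, including the final $b$. Choose $h>\beta_g$ so large that $B\cup stB$ contains none of
$$t^h\gamma,\qquad st^h\gamma,\qquad t^{h-1}\gamma,\qquad s^{-1}t^{h-1}\gamma.$$
Let $n'\in\mathbb Z[\mathcal C]$ be supported on $B$. By (13),
$$c+\partial(n_h+n')=c'+\partial n'+g(1-s)t^h\gamma.$$
So $c+\partial(n_h+n')$ and $c'+\partial n'$ have the same $p_b$ for all $b\in B$.

Suppose $n_h+n'=n(Y)\in\mathcal N(c)$. Then $Y$ has exactly $g$ boxes labelled $t^{h-1}\gamma$, and none labelled $s^{-1}t^{h-1}\gamma$ or $t^h\gamma$. Each of these $g$ boxes must be the last box of the initial column of a diagram with corner on $\Gamma$. There are exactly $g$ such diagrams, so the labels of their initial columns sum to $n_h$. Deleting these columns shows that $n'\in\mathcal N(c')$.

Consequently, adding $n_h$ turns the chosen chain for $c'$ into a chain of forced steps for $c$ with the same final value of $p_b$. Precede it by the chain from $0$ to $n_h$. $\square$

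**Proof of Proposition 9.** Choose $i<j$ with $\ell_i\le\ell_j$ and $j-i$ minimal. For $i<r<j$ we have $\ell_r\notin\ell_i+\mathbb Z$, since otherwise $\ell_i\le\ell_r$ or $\ell_r\le\ell_j$. Put
$$\Gamma_r=\{[r,y]:y\in\ell_i+\mathbb Z\},\qquad\text{so that}\quad\Gamma_{r+1}=s\Gamma_r.$$
The only point of $c$ of colour $r$ is $c_r=[r,\ell_r]$. Thus $\Gamma_i$ and $\Gamma_j$ contain one point each, and $\Gamma_{i+1},\dots,\Gamma_{j-1}$ are empty.

*Case 1: $j\not\equiv i\pmod N$.* Move the point of $\Gamma_i$ step by step to $\Gamma_j$. The last move is allowed because $\ell_i\le\ell_j$. Now $\Gamma_j$ contains two points and $\Gamma_i$ is empty.

Suppose in general that some $\Gamma_r$ contains two points and another of these lines is empty. The lines are either pairwise distinct or periodic in $r$, so there is a least $r'>r$ with $\Gamma_{r'}$ empty. Move $\Gamma_{r'-1},\dots,\Gamma_{r+1}$ in this order, each into an empty line. Then $\Gamma_{r+1}$ is empty, so $\Gamma_r$ is movable. If $N\mid r$, the configuration is bad by Lemma 10(1). Otherwise move $\Gamma_r$ and repeat with $r+1$.

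We reach a bad configuration after finitely many moves. By Lemma 10(2), the original configuration is bad, as required.

*Case 2: $j=i+qN$.* Here $P=\ell_j-\ell_i=-q\kappa$ is a positive integer, and $s^{qN}=t^P$. The coset $\mathcal D=\langle s,t\rangle c_i=\Gamma_i\cup\dots\cup\Gamma_{j-1}$ contains no point of $c$ other than $c_i$. It has a well-defined grading $\deg(s^\alpha t^\beta c_i)=\alpha P+\beta qN$.

We claim that $n(Y)\in S$ whenever only the diagram with corner $c_i$ is nonempty. Otherwise $\psi(Y)$ occurs in a lower composition factor of $M(\lambda)$. By Proposition 5, the configuration of that factor is $c+\partial n'$, where $n'\ne0$ and $0\le n'\le n(Y)$ coefficientwise. Choose $b$ of maximal degree in the support of $n'$. Then $\deg(stb)>0$, and the coefficient of $stb$ in $c+\partial n'$ is $-n'(b)<0$. This is impossible for a configuration, which proves the claim.

Choose $\alpha\ge1$ with $N\mid i+\alpha$, and take $h$ large. Use the diagram
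$$\big([0,\alpha)\times[0,h)\big)\ \cup\ \big([0,\alpha+qN)\times[0,P)\big).$$
Its addable boxes $(\alpha,P)$ and $(\alpha+qN,0)$ have the same label $b$, of colour $0$. By (10), the part of $\psi(Y)$ supported on $\mathcal D$ is $2b-t^Pb+(1-s^\alpha)t^hc_i$. Hence $p_b(\psi(Y))=2$. $\square$

This completes the proof of Theorem 2.

## 6. Proof of Theorem 3

### 6.1 The two actions agree on $Y(\mathfrak{sl}_N)$

Let $J_{pq}(n)$ be the standard level $k$ currents of [U], and put $B(n)=\sum_pJ_{pp}(n)$. Put $\tilde J_{pq}(n)=J_{pq}(n)+\delta_{pq}B(n)/k$ for $n<0$, and $\tilde J_{pq}(n)=J_{pq}(n)$ for $n\ge0$. Write $i'=N+1-i$. The operators $E_{ij}[n]=-\tilde J_{j'i'}(n)$ satisfy the relations of $\hat{\mathfrak g}$. They identify $S_-\otimes V(\Lambda)$ with $L(\lambda)$, where $\lambda_{N+1-a}=w_a^0$.

Let $T^U(u)$ be Uglov's generating matrix. His Yangian presentation is identified with ours by $T^U_{pq}(u)\leftrightarrow T_{p'q'}(-u)$.

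Let $X_\alpha$ be a trace-orthonormal basis of $\mathfrak{sl}_N$, with currents $J_\alpha(n)$. Write $\operatorname{tr}(X_\alpha X_\beta X_\gamma)=\frac12(f_{\alpha\beta\gamma}+d_{\alpha\beta\gamma})$, with $f$ antisymmetric and $d$ symmetric. Repeated Greek indices are summed. The subalgebra $Y(\mathfrak{sl}_N)$ is generated by
$$\operatorname{tr}\big(X_\alpha T^{U(1)}\big),\qquad \operatorname{tr}X_\alpha\big(\tfrac12(T^{U(1)})^2-T^{U(2)}\big).$$
By [U, §3.2.2], these act as $J_\alpha(0)$ and
$$\Big(\frac{B(0)}N-\frac N4\Big)J_\alpha(0)+\frac14d_{\alpha\beta\gamma}J_\beta(0)J_\gamma(0)+\sum_{n>0}\Big[\Big(\frac1N+\frac1k\Big)B(-n)J_\alpha(n)+\frac1NJ_\alpha(-n)B(n)+\frac{f_{\alpha\beta\gamma}+d_{\alpha\beta\gamma}}2J_\beta(-n)J_\gamma(n)\Big].$$
Let $\mathsf J(n)$ be the matrix with entries $\mathsf J(n)_{pq}=\tilde J_{qp}(n)$. Since $f_{\alpha\beta\gamma}J_\beta(0)J_\gamma(0)=-NJ_\alpha(0)$, the last expression equals
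$$\operatorname{tr}X_\alpha\Big(\tfrac12\mathsf J(0)^2+\sum_{n>0}\mathsf J(-n)\mathsf J(n)\Big).$$
Formula (7) gives the same two operators. So the actions agree on $Y(\mathfrak{sl}_N)$.

Put $\mu_{N+1-a}=w_a+a-N$. Here $j^{(m)}=j-m$, so (1) becomes (3). Since $Y(\mathfrak{gl}_N)$ is generated by $Y(\mathfrak{sl}_N)$ and its centre, the finite-dimensional spaces $L_\mu$ are irreducible under $Y(\mathfrak{sl}_N)$.

### 6.2 The centre

The two actions of the centre differ, so we compute Uglov's. We recall his definition [U, §§2.2, 2.3.3, 3]. The finite wedge space is the antisymmetric quotient of $\mathfrak V\otimes(\mathbb C^N)^{\otimes n}$. The space $\mathfrak V$ is a degenerate double affine Hecke module, with commuting, locally finite Dunkl operators $d_1,\dots,d_n$. The element $\pi=z_1^{-1}s_1\cdots s_{n-1}$ satisfies
$$\pi d_a=d_{a+1}\pi\quad(a<n),\qquad \pi d_n=(d_1+k)\pi.\tag{14}$$
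The matrix $T^U(u)$ acts as the ordered product, over $a=1,\dots,n$, of the matrices with entries $\delta_{pq}+(E_{qp})_a/(u-d_a)$, where $E_{qp}$ is here a matrix unit. The current $F_0=J_{1N}(-1)$ acts as $\sum_az_a^{-1}(E_{1N})_a$. One then rescales $T^U(u)$ by a series depending only on $n$ and the $\mathfrak{sl}_k$-weight, passes to the stable limit in $n$, and takes a quotient.

Let $\Delta_m(u)$ be the quantum minor of $T^U$ on the last $m$ indices. Represent a wedge by tensors with weakly increasing spins, so that the positions form $N$ blocks. The entries of $T^U$ with indices above $N-m$ act only on the positions in the last $m$ blocks, as the corresponding $\mathfrak{gl}_m$ product. By multiplicativity of the quantum determinant, $\Delta_m(u)$ acts by $\prod_a\frac{u-d_a+1}{u-d_a}$, taken over those positions.

Each term of $F_0$ acts on $\mathfrak V$, up to sign, by a permutation within the last block followed by $\pi$. By (14), one generalized eigenvalue $d$ of the Dunkl operators leaves the last block, and $d-k$ enters the first. Thus $F_0$ is a sum of components, indexed by $d$, which multiply the generalized eigenvalues of
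$$\Delta_m(u)\ \ (1\le m<N)\ \text{ by }\varphi(u),\qquad\Delta_N(u)\ \text{ by }\frac{\varphi(u)}{\varphi(u+k)},\qquad\text{where }\varphi(u)=\frac{u-d}{u-d+1}.\tag{15}$$
This property survives the rescaling, the limit and the quotient, since $F_0$ preserves $n$ and the $\mathfrak{sl}_k$-weight and is compatible with the limit in each degree.

The series
$$\frac{D_N(u)}{D_1(u)}=\frac{\Delta_N(-u)}{\Delta_{N-1}(-u-1)\Delta_1(-u)}$$
has coefficients in $Y(\mathfrak{sl}_N)$, so it is the same for both actions. By (15), the $d$-component multiplies its eigenvalue by
$$\frac{(u+d)(u+d-k-1)}{(u+d+1)(u+d-k)},$$
and this factor determines $d$. On the other hand, $F_0=-f_N^{(1)}$. By Lemma 4, the component $f_{[N,y]}$ gives the same factor with $d=y+\kappa-1$. Lowering $w_a$ by one therefore corresponds to $d=w_a+a+k-1$.

Every permitted pattern with a box has an entry that can be raised. Indeed, choose $x_{ij}<\ell_j$ with $i-j$ maximal. It can be raised unless $x_{i-1,j-1}=x_{ij}+1$, in which case $x_{i-1,j-1}$ is another such entry. If this happened $N$ times in succession, periodicity would give $\kappa=N$, contrary to $k>0$.

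We now show by induction on the number of boxes that $v_x$ is a generalized eigenvector of $\Delta_N(u)$ with eigenvalue (4). If this holds for $v_x$, then $v_x$ is a generalized eigenvector of all the $\Delta_m$, since their coefficients lie in the algebra generated by the centre and the ratios $D_i/D_1$. Apply Lemma 8.

* A move of nonzero colour is a component of an element of $Y(\mathfrak{sl}_N)$, cut out by the ratios $D_i/D_1$. It changes neither $w$ nor the eigenvalue of $\Delta_N$.
* A move of colour $0$ lowers some $w_a$ by one. It multiplies the eigenvalue by $\varphi(u)/\varphi(u+k)$ with $d=w_a+a+k-1$, which is exactly the change in (4).

This completes the induction. Since $k\ne0$, the function (4) determines $w$. So the $L_\mu$ are the generalized eigenspaces of Uglov's centre. They are irreducible under $Y(\mathfrak{sl}_N)$, so by Schur's lemma the centre acts on them by the scalars (4).

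### 6.3 Drinfeld polynomials

Put $i=N-m$. By (2), row $i$ of $x(\mu)$ consists of the numbers $\min(w_a,w_{a-m}+k)+a-N$ with $a>m$. Let $\beta(y)=\#\{a:w_a<y\}$. By the usual duality between rows and columns of a Young diagram, the complement of this row in $\mathbb Z$ consists of the numbers
$$y+g_m(y)-N\quad(y\in\mathbb Z),\qquad g_m(y)=\max\big(\beta(y),\,\beta(y-k)+m\big).$$
By (12), on $v_{x(\mu)}$ we have
$$\frac{a_i(v)}{a_{i+1}(v+1)}=\prod_{y\in\mathbb Z}\frac{(z+g_{m+1}(y))(z+g_{m-1}(y)+1)}{(z+g_m(y))(z+g_m(y)+1)},\qquad z=v+y-N.$$
Column $y$ of the skew diagram has height $\beta(y)-\beta(y-k)$. Its factor is $1$ unless this height is $m$. In that case the factor is $(z+\beta(y)+1)/(z+\beta(y))$, and the bottom square has content $c=y+\beta(y)-m$. Setting $v=N-1-u$ gives, on the highest vector of $L_\mu$,
$$\frac{T^U_{m+1,m+1}(u-m)}{T^U_{mm}(u-m)}=\prod_c\frac{u-m-c}{u-m-c+1}=\frac{P_m(u-1)}{P_m(u)}.$$
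This is the definition of the Drinfeld polynomials in [U]. Theorem 3 follows. $\square$
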